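# LOCAL DILATIONS AND THE VOLUME AND DIAMETER OF THE MODULI SPACE OF ANTI-SELF-DUAL CONNECTIONS

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Consider a principal $G$ bundle $P$ over a closed, oriented Riemannian four-manifold $(X,g)$. Write $M$ for the moduli space of anti-self-dual connections on $P$ and $M^*\subset M$ for the irreducible part. Tangent vectors to $M^*$ are harmonic one-forms, and their $L^2$ inner product is a Riemannian metric $\mathbf g$ on $M^*$. In this article we control the size of the bubbling end of $(M^*,\mathbf g)$ by a single explicit vector field.

**(a) Main result.** We give a short proof of the following theorem of Feehan [F95, Theorem 1.1].

**Theorem 1.1.** *Suppose the closed, oriented, smooth four-manifold $X$ is connected and simply connected, the metric $g$ is generic, and one of the following holds:*

1. *$b^+(X)=0$ and $G$ is $\mathrm{SU}(2)$ or $\mathrm{SO}(3)$;*
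2. *$G=\mathrm{SO}(3)$ and $w_2(P)\neq0$.*

*Then $(M^*,\mathbf g)$ has finite volume and finitely many components, and each component has finite diameter.*

A second theorem, on the metric completion of $M^*$, is announced but not proved in [F95]. We do not consider it here.

**(b) History.** Finiteness of the volume and diameter was conjectured by Groisser and Parker [G-P87], [G-P89] and by Donaldson [D90]. For instanton number one, it follows from explicit formulas over the four-sphere [D-M-M], [G-P87], [Ha] and the projective plane [G90], and from an analysis of the collar over simply-connected definite manifolds [G-P89]. The only proof for all instanton numbers that we know of is Feehan's. He constructs a bubble tree compactification, covers the end by iterated gluing maps, and estimates the derivatives of those maps in every parameter.

We borrow several ideas.

- Groisser and Parker [G-P89] approximated tangent vectors by contracting the curvature with gradient fields. The five forms of §3.3 come from their approximate tangent space; see also [G-M, §3].
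- The use of the least eigenvalue of $d_A^+d_A^*$ goes back to Taubes [T82], and the uniform bound that we reprove in §2.3 appears in [F16, Theorem 3.7]. Pointwise estimates by the scalar Green's function are also a device of Taubes; see [F01].
- Logarithmic cut-off functions are familiar from [D-K, §7.2].
- Our model is the moduli space over $\mathbb R^4$, studied in [Ma], on which dilations act as homotheties.

The contribution of this article is the divergence argument described next.

**(c) Outline and strategy.** Let $\lambda(A)=\|F_A\|_{L^4}^{-1}$. This should be thought of as the size of the smallest bubble of $A$. Where $\lambda$ is small, we construct a vector field $V$ with
$$\operatorname{div}V\ge c,\qquad V\log\lambda\ge c,\qquad \|V\|\le C\lambda^{1/2},$$
for some $c>0$. The first two inequalities give finite volume, by the divergence theorem. The last two give finite diameter, by following the flow.

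*(i) Local dilations.* Dilating $A$ about a point $y\in X$ and projecting to the tangent space gives a vector field $W_y$ on $M^*$. In Chapter 3 we show that, up to small errors, $W_y$ contracts no tangent direction. If $y$ lies in a bubble of size comparable to $\lambda$, then $W_y$ expands at unit rate the five directions that translate and rescale this bubble. Hence $\operatorname{div}W_y\ge5-o(1)$, whatever the rest of the connection looks like.

*(ii) Averaging over the centre.* In Chapter 4 we obtain $V$ by averaging $W_y$ over $y$, with a weight that is essentially $|F_A(y)|^{9/4}$. Differentiating the weight costs at most $9/2$ in the divergence, and $9/2<5$.

The proof uses no gluing, bubble trees, neck estimates or coordinates on the end.

## 2. Preliminaries

### 2.1. Notation and standard results

All anti-self-dual connections $A$ on $P$ have the same energy $E=\int_X|F_A|^2$. If $E=0$ then $M^*$ is empty, as $X$ is simply connected, so we assume $E>0$. We often write $F$ for $F_A$, and $(\ ,\ )$ is the $L^2$ inner product.

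Fix a smooth non-decreasing function $\chi$ with $\chi=0$ on $(-\infty,\frac12]$ and $\chi=1$ on $[\frac34,\infty)$. Positive constants $c,C$, and those implied by $O(\cdot)$, depend only on $X,g,P,\chi$ unless we say otherwise. Put
$$H_A=\ker d_A^*\cap\ker d_A^+\subset\Omega^1(X,\operatorname{ad}P),$$
and let $\Pi_A$ be the $L^2$-orthogonal projection onto $H_A$. We quote the following textbook results.

**(S1) Generic metrics** [F-U, Chapters 3, 4], [D-K, §4.3]. Under the hypotheses of Theorem 1.1, $d_{A'}^+$ is surjective for every anti-self-dual connection $A'$ of energy at most $E$ on a $G$ bundle with the same $w_2$ as $P$.

For irreducible $A'$, and for non-flat reducible $A'$ when $b^+=0$, this is the Freed–Uhlenbeck theorem. When $b^+>0$, a generic metric admits no non-flat reducible $A'$. A flat $A'$ is trivial, so it occurs only in case 1, where its cokernel has dimension $3b^+=0$. This is our only use of genericity, and the same property is used in [F95].

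**(S2) Small energy** [U82b], [D-K, §§2.3, 4.4]. There are $\varepsilon_0,r_0>0$ with the following property. If $r\le r_0$, an anti-self-dual connection with energy less than $\varepsilon_0$ on $B(x,2r)$ has a gauge on $B(x,r)$ in which $|\partial^jA|\le C_jr^{-1-j}$ for all $j\ge0$, in normal coordinates. Consequently, a sequence of connections on balls exhausting $\mathbb R^4$, with uniformly bounded curvature and anti-self-dual for metrics converging in $C^\infty_{\rm loc}$, has a subsequence converging in $C^\infty_{\rm loc}$ modulo gauge.

**(S3) Removal of singularities and compactness** [U82a], [D-K, §4.4]. A finite-energy anti-self-dual connection over $\mathbb R^4$ extends smoothly over $S^4$. In particular, its curvature is bounded by a multiple of $(1+|x|)^{-4}$.

Every sequence in $M$ has a subsequence converging modulo gauge, in $C^\infty_{\rm loc}$ off a finite set $Z\subset X$, to a connection $A'$ over $X$ as in (S1). If energy does not concentrate at any point, the subsequence converges in $M$.

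**(S4) Kuranishi model** [D-K, §4.2]. Let $[A]\in M$ have stabiliser $\Gamma_A$, and suppose $d_A^+$ is surjective. There are a ball $T\subset H_A$ about $0$ and a $\Gamma_A$-equivariant family $A(t)$ of anti-self-dual connections, smooth on $\overline T$, which identifies $T/\Gamma_A$ with an open neighbourhood of $[A]=[A(0)]$. The stabiliser of $A(t)$ is that of $t$. In particular, $M^*$ is a manifold with tangent spaces $H_A$. Its dimension $n$ is determined by $X$ and $P$.

**(S5) Weitzenböck formula** [F-U, (6.26)]. If $A$ is anti-self-dual and $\omega\in\Omega^+(X,\operatorname{ad}P)$, then
$$2d_A^+d_A^*\omega=\nabla_A^*\nabla_A\omega+\mathcal R\omega,$$
where the endomorphism $\mathcal R$ depends only on the curvature of $g$.

A vector field $W$ on $M^*$ is a gauge-equivariant assignment $A\mapsto W(A)\in H_A$. Let $A_t$ be a path of anti-self-dual connections with $A_0=A$ and $\dot A_0=a\in H_A$. The Levi-Civita derivative of $W$ along $a$ is $\Pi_A\frac{d}{dt}W(A_t)|_{t=0}$, since this formula defines a metric, torsion-free connection (compare [G-P87]). Thus
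$$\mathbf g(\nabla_aW,a)=\frac{d}{dt}\Big|_{t=0}\big(W(A_t),a\big).\tag{2.1}$$

### 2.2. The scale of a connection

For $[A]\in M$, define a number, a function on $X$, and a measure on $X$ by
$$\lambda=\|F_A\|_{L^4}^{-1},\qquad e=\lambda^4|F_A|^2,\qquad d\mu=\lambda^{-4}\,d\mathrm{vol}_g.$$
Then $e$ and $\mu$ are the energy density and volume measure for the metric $\lambda^{-2}g$, and
$$\int_Xe\,d\mu=E,\qquad\int_Xe^2\,d\mu=1.\tag{2.2}$$
The function $\lambda$ is continuous on $M$ and smooth on $M^*$. It is bounded above, by Hölder's inequality.

**Lemma 2.1.**

(a) *Every ball of radius $c\lambda$ carries a gauge in which $|\partial^jA|\le C_j\lambda^{-1-j}$ for all $j$. In particular, $|F|\le C\lambda^{-2}$ and $|\nabla_AF|\le C\lambda^{-3}$.*

(b) *For each $\varepsilon>0$, the set $\{\lambda\ge\varepsilon\}\subset M$ is compact.*

(c) *If $\lambda(A)$ is small enough, then $A$ is irreducible.*

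*Proof.* By Cauchy–Schwarz, the energy in a ball of radius $r$ is at most $Cr^2\lambda^{-2}$. So (a) follows from (S2), and (b) from (S3).

If $A$ is reducible, then $F=\Phi\otimes\alpha$, where $\Phi$ is a parallel unit section of $\operatorname{ad}P$ and $\alpha$ is a real harmonic two-form with $\|\alpha\|_{L^2}^2=E$. The space of harmonic forms is finite-dimensional, so $\|F\|_{L^4}\le C$. This gives (c). $\square$

### 2.3. Uniform estimates for self-dual two-forms

**Lemma 2.2.** *Let $[A]\in M$, let $\omega\in\Omega^+(X,\operatorname{ad}P)$, and put $\eta=d_A^+d_A^*\omega$. Then*

(a) $\|\omega\|_{L^4}+\|d_A^*\omega\|_{L^2}\le C\|\eta\|_{L^{4/3}}$;

(b) $|\omega(x)|\le C\|\eta\|_{L^{4/3}}+C\int_X\operatorname{dist}(x,\cdot)^{-2}|\eta|$ *for every $x\in X$.*

*Proof.* (a) By (S5) and the Kato and Sobolev inequalities,
$$\|\omega\|_{L^4}+\|\nabla_A\omega\|_{L^2}\le C\big(\|d_A^*\omega\|_{L^2}+\|\omega\|_{L^2}\big).\tag{2.3}$$
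We claim that $\|\omega\|_{L^2}\le C\|d_A^*\omega\|_{L^2}$. Otherwise there are $A_i,\omega_i$ with $\|\omega_i\|_{L^2}=1$ and $\|d_{A_i}^*\omega_i\|_{L^2}\to0$. By (S3), (2.3) and Rellich's lemma, we may assume that $A_i\to A'$ off a finite set $Z$ and that $\omega_i\to\omega'$ in $L^2_{\rm loc}(X\setminus Z)$. The uniform $L^4$ bound prevents loss of $L^2$ norm at $Z$, so $\|\omega'\|_{L^2}=1$.

We have $(\omega',d_{A'}^+a)=0$ for every smooth $a$ vanishing near $Z$. The same then holds for all smooth $a$, because a function cutting off the $r$-balls about $Z$ has gradient of $L^2$ norm $O(r)$. This contradicts (S1) and proves the claim.

Hence $\|\omega\|_{L^4}\le C\|d_A^*\omega\|_{L^2}$. Together with $\|d_A^*\omega\|_{L^2}^2=(\eta,\omega)\le\|\eta\|_{L^{4/3}}\|\omega\|_{L^4}$, this gives (a).

(b) By (S5) and Kato's inequality, $(d^*d+1)|\omega|\le2|\eta|+C|\omega|$ in the weak sense. The Green's function of $d^*d+1$ is positive and at most $C\operatorname{dist}^{-2}$. Since $\operatorname{dist}(x,\cdot)^{-2}$ is bounded in $L^{4/3}$, the term $C|\omega|$ contributes at most $C\|\omega\|_{L^4}$. Now use (a). $\square$

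In particular, $d_A^+d_A^*$ is invertible. The range of $d_A^*$ on self-dual forms is orthogonal to $H_A$, and it consists of coclosed forms because $d_A^+d_A=0$. So for any one-form $a$ with $d_A^*a=0$,
$$\Pi_Aa=a-d_A^*\omega,\qquad\text{where }d_A^+d_A^*\omega=d_A^+a,\tag{2.4}$$
and therefore
$$\|a-\Pi_Aa\|_{L^2}\le C\|d_A^+a\|_{L^{4/3}}.\tag{2.5}$$
If $g$ is replaced by $t^2g$ for a constant $t>0$, both norms in (2.5) are multiplied by $t$. So (2.5) holds for all these metrics with the same $C$.

## 3. Local dilations

### 3.1. Contraction with gradient vector fields

**Lemma 3.1.** *Let $A$ be an anti-self-dual connection over an oriented Riemannian four-manifold. Let $v$ be a gradient vector field, and write $\nabla v=\phi g+S$, with $\phi$ a function and $S$ a symmetric tensor. In an orthonormal frame, put $(S\cdot F)_{jk}=S_{ij}F_{ik}-S_{ik}F_{ij}$. Then*

(a) $d_A^*\iota_vF=0$;

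(b) $d_A\iota_vF=\nabla_vF+2\phi F+S\cdot F$, *and so* $d_A^+\iota_vF=(S\cdot F)^+$;

(c) *over $X$, if $d_A^*a=0$ and $\|a\|_{L^2}=1$, then* $(\iota_vd_Aa,a)=-\int_X\phi|a|^2+O(\|S\|_{L^\infty})$.

*Proof.* (a) We have $d_A^*\iota_vF=-(\nabla_jv_i)F_{ij}-v_i\nabla_jF_{ij}$. The first term vanishes because $\nabla v$ is symmetric, and the second because $d_A^*F=0$.

(b) Expand $\nabla_j(v_iF_{ik})-\nabla_k(v_iF_{ij})$ and use the Bianchi identity $\nabla_jF_{ik}-\nabla_kF_{ij}=\nabla_iF_{jk}$. Both $F$ and $\nabla_vF$ are anti-self-dual.

(c) Integrating by parts and using $\nabla_ja_j=0$, we find
$$\int_Xv_i\langle\nabla_ia_j-\nabla_ja_i,a_j\rangle=\int_X\Big(-\tfrac12(\operatorname{div}v)|a|^2+(\nabla_jv_i)\langle a_i,a_j\rangle\Big).$$
Now substitute $\nabla v=\phi g+S$ and $\operatorname{div}v=4\phi+\operatorname{tr}S$. $\square$

### 3.2. The dilation fields and their derivatives

Let $y\in X$, let $r=\operatorname{dist}(y,\cdot)$, let $s>0$ be small, and put $L=|\log s|$. Define
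$$\phi=\chi\Big(\frac{\log r}{\log s}\Big),\qquad v=\phi\,r\nabla r,\qquad W_{y,s}(A)=-\Pi_A\,\iota_vF_A.\tag{3.1}$$
Thus $\phi=1$ for $r\le s^{3/4}$ and $\phi=0$ for $r\ge s^{1/2}$, and $v$ is the gradient of a smooth radial function. By (2.4), $W_{y,s}$ is a vector field on $M^*$ that is smooth jointly in $[A]$, $y$ and $s$.

Define $\widetilde W_{y,s}$ in the same way, with $\chi$ replaced by $\tilde\chi(t)=t\chi'(t)$. Then
$$s\,\partial_sW_{y,s}=L^{-1}\widetilde W_{y,s}.\tag{3.2}$$

In the next statement, $y$ and $s$ are held fixed under differentiation, and $e(y)$ is regarded as a function on $M^*$.

**Proposition 3.2.** *Let $W$ be $W_{y,s}$ or $\widetilde W_{y,s}$, and let $\phi$ be the corresponding cut-off function. Let $[A]\in M^*$ satisfy $\lambda(A)=s$, and let $a_1,\dots,a_n$ be an orthonormal basis of $H_A$. Then at $[A]$,*

(a) $\|W\|\le Cs^{1/2}$;

(b) $\operatorname{div}W=\sum_j\int_X\phi|a_j|^2+O(L^{-1/2})$;

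(c) $W\log\lambda=\int_X\phi\,e^2\,d\mu+O(L^{-1/2})$;

(d) $W(e(y))=4\big(W\log\lambda-\phi(y)\big)e(y)+O(L^{-1/2})$.

*Proof.* Part (a) holds because $|v|\le Cs^{1/2}$ and $\Pi_A$ is an orthogonal projection.

**Step 1.** *The field $v$ is almost conformal.* We have $\nabla v=\phi g+S$, where
$$S=\phi\,\big(\nabla^2(\tfrac12r^2)-g\big)+r\,\partial_r\phi\;dr\otimes dr.$$
The tensor $\nabla^2(\frac12r^2)-g$ is $O(r^2)$, and its derivative is $O(r)$. Also $|r\partial_r\phi|+|r^2\partial_r^2\phi|\le C/L$, and $\partial_r\phi=0$ for $r\le s$. Since $S=0$ for $r\ge s^{1/2}$, we obtain
$$|S|+s|\nabla S|\le C/L.\tag{3.3}$$

**Step 2.** *The correction term is small.* By (2.4) and Lemma 3.1,
$$W=-\iota_vF+d_A^*\omega,\qquad\text{where }d_A^+d_A^*\omega=\eta=(S\cdot F)^+.$$
By (3.3), $|\eta|\le C|F|/L$, so $\|\eta\|_{L^{4/3}}\le C/L$. Given $x\in X$, put $\rho=\operatorname{dist}(x,\cdot)$. Lemma 2.1(a) and Cauchy–Schwarz give
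$$\int_X\rho^{-2}|F|\le Cs^{-2}\int_{\rho<s}\rho^{-2}+E^{1/2}\Big(\int_{\rho\ge s}\rho^{-4}\Big)^{1/2}\le CL^{1/2}.$$
Hence $|\omega|\le CL^{-1/2}$, by Lemma 2.2(b).

Moreover, $s^2|\eta|+s^3|\nabla_A\eta|\le C/L$, by (3.3) and Lemma 2.1(a). Rescale any ball of radius $cs$ to unit size. In the gauge of Lemma 2.1(a), the elliptic equation for $\omega$ then has coefficients that are uniformly bounded in every $C^j$ norm. The interior Schauder estimate yields
$$|\omega|+s^2|\nabla_A^2\omega|\le CL^{-1/2}\quad\text{on }X.\tag{3.4}$$

**Step 3.** *The divergence.* Let $a\in H_A$ be a unit vector. Take $A_t$ as in (2.1), and let $\omega_t$ be the form $\omega$ associated with $A_t$. Then
$$(W(A_t),a)=-(\iota_vF_{A_t},a)+(\omega_t,d_{A_t}^+a).$$
Since $d_A^+a=0$, the derivative of $\omega_t$ does not contribute at $t=0$. So
$$\mathbf g(\nabla_aW,a)=-(\iota_vd_Aa,a)+(\omega,[a\wedge a])=\int_X\phi|a|^2+O(L^{-1/2}),$$
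by Lemma 3.1(c), (3.3) and (3.4). Summing over the basis gives (b).

**Step 4.** *The variation of the curvature.* The derivative of $F$ along $W$ is $d_AW$. By Lemma 3.1(b), (3.3) and (3.4),
$$d_AW=-\nabla_vF-2\phi F+O(L^{-1/2}s^{-2}).$$
Thus, at every point of $X$,
$$W(|F|^2)=-v(|F|^2)-4\phi|F|^2+O(L^{-1/2}s^{-4}).\tag{3.5}$$
Evaluating this at $y$, where $v$ vanishes, gives (d).

Next multiply (3.5) by $2|F|^2$ and integrate by parts. Using $\int|F|^2=E$, $\int|F|^4=s^{-4}$ and $\operatorname{div}v=4\phi+O(L^{-1})$, we get
$$W(\lambda^{-4})=\int_X(\operatorname{div}v-8\phi)|F|^4+O(L^{-1/2}s^{-4})=-4\int_X\phi|F|^4+O(L^{-1/2}s^{-4}).$$
Multiplying by $-\lambda^4/4$ gives (c). $\square$

### 3.3. Five expanding directions

From now on, $\phi_y$ denotes the function $\phi$ of (3.1), formed with $\chi$ and $s=\lambda(A)$.

**Proposition 3.3.** *Fix $\delta>0$, and let $a_1,\dots,a_n$ denote an orthonormal basis of $H_A$. Then*
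$$\sum_j\int_X\phi_y|a_j|^2\ge5-o(1)\qquad\text{as }\lambda(A)\to0,$$
*uniformly over all $[A]\in M^*$ and $y\in X$ with $e(y)\ge\delta$.*

*Proof.* Take any sequence of such pairs $(A_i,y_i)$ with $\lambda_i\to0$. It suffices to prove the inequality along a subsequence. The sum is the trace of the operator $a\mapsto\Pi_A(\phi_ya)$ on $H_A$, so constant rescaling of the metric does not change it.

We therefore work with the metrics $g_i=\lambda_i^{-2}g$, in oriented normal coordinates $x$ at $y_i$. These metrics converge in $C^\infty_{\rm loc}$ to the Euclidean metric, and $\phi_{y_i}=1$ for $|x|\le\lambda_i^{-1/4}$. The curvatures are uniformly bounded, by Lemma 2.1(a). By (S2), a subsequence of the $A_i$ converges modulo gauge to an anti-self-dual connection over $\mathbb R^4$ with energy at most $E$. Its curvature $F_\infty$ satisfies $|F_\infty(0)|^2\ge\delta$ and, by (S3),
$$|F_\infty|\le C(1+|x|)^{-4}.$$
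In the rest of this proof, constants may depend on the limit.

Let $h$ be a non-zero element of the five-dimensional space spanned by $x_1,\dots,x_4$ and $|x|^2$. Anti-self-duality gives
$$|\iota_{\nabla h}F_\infty|^2=\tfrac12|\nabla h|^2|F_\infty|^2.$$
This function is integrable. It is not identically zero, since $\nabla h$ vanishes at no more than one point. So we can choose a basis $h_1,\dots,h_5$ for which the forms $\iota_{\nabla h_m}F_\infty$ are orthonormal in $L^2(\mathbb R^4)$.

For $R\ge1$, put $h_m^R=(1-\chi(|x|/R))h_m$. For large $i$, define one-forms on $X$ by
$$b_m=\iota_{\nabla h_m^R}F_{A_i},\qquad m=1,\dots,5,$$
where the gradient is taken with respect to $g_i$. They are coclosed, by Lemma 3.1(a). Let first $i\to\infty$ and then $R\to\infty$. Since $|\nabla h_m^R|\le C(1+|x|)$, dominated convergence shows that $(b_l,b_m)\to\delta_{lm}$.

The Euclidean trace-free Hessian of $h_m^R$ is bounded independently of $R$, and it vanishes for $|x|\le R/2$. So Lemma 3.1(b), applied to the limit connection, gives
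$$\lim_{i\to\infty}\|d_{A_i}^+b_m\|_{L^{4/3}}\le C\|F_\infty\|_{L^{4/3}(|x|\ge R/2)}\le C/R.$$

Now choose $R=R_i\le\lambda_i^{-1/4}$ tending to infinity slowly enough. Then $\phi_{y_i}b_m=b_m$ and $(b_l,b_m)\to\delta_{lm}$, while $\|b_m-\Pi_{A_i}b_m\|_{L^2}\to0$ by (2.5). Applying the Gram–Schmidt process to the forms $\Pi_{A_i}b_m$, we get orthonormal $a_1,\dots,a_5\in H_{A_i}$ with $\int\phi_{y_i}|a_m|^2\to1$. Extend these to an orthonormal basis. The remaining terms of the sum are non-negative. $\square$

## 4. Volume and diameter of the moduli space

### 4.1. Averaging the dilation fields

**Proposition 4.1.** *There are constants $\lambda_0,c,C>0$ such that $\{\lambda<2\lambda_0\}$ is contained in $M^*$ and carries a smooth vector field $V$ with*
$$\operatorname{div}V\ge c,\qquad V\log\lambda\ge c,\qquad\|V\|\le C\lambda^{1/2}.$$

*Proof.* We take $\lambda$ small throughout, so all connections are irreducible by Lemma 2.1(c).

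**Step 1.** *Choice of weight.* For $\delta>0$ and $t\ge0$, let $\psi(t)=t^{9/8}\chi(t/\delta)$. Then
$$t\psi'(t)=\tfrac98\psi(t)+t^{9/8}\tilde\chi(t/\delta)\ge\psi(t).\tag{4.1}$$
So $5\psi-4t\psi'$ equals $\frac12t^{9/8}$ for $t\ge\delta$, and is at least $-Ct^{9/8}$ for $t\le\delta$. In both cases
$$5\psi-4t\psi'\ge\tfrac12t^{9/8}-C\delta^{1/8}t,$$
with $C$ independent of $\delta$.

By Lemma 2.1(a), $e\le K$ for some constant $K$. Hence (2.2) gives $\int e^{9/8}d\mu\ge K^{-7/8}$, while $\int e\,d\mu=E$. We may therefore fix $\delta$, independent of $A$, so small that
$$\int_X\psi(e)\,d\mu\ \ge\ \int_X\big(5\psi(e)-4e\psi'(e)\big)\,d\mu\ \ge\ c_0:=\tfrac14K^{-7/8}.\tag{4.2}$$
The first inequality here is a consequence of (4.1). The functions $\psi(e)$ and $\psi'(e)$ are uniformly bounded and supported in
$$\Omega=\{y\in X:e(y)\ge\delta/2\},\qquad\text{where }\mu(\Omega)\le2E/\delta.\tag{4.3}$$

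**Step 2.** *Dilation at the scale of the connection.* Put $W_y(A)=W_{y,\lambda(A)}(A)$ and $\theta_y=W_y\log\lambda$. By the chain rule and (3.2),
$$\operatorname{div}W_y=\big(\operatorname{div}W_{y,s}+L^{-1}\widetilde W_{y,s}\log\lambda\big)\big|_{s=\lambda}.$$
The last term is $O(L^{-1})$, by Proposition 3.2(c) and (2.2). So Propositions 3.2(b) and 3.3 give
$$\operatorname{div}W_y\ge5-o(1)\qquad\text{for }y\in\Omega.\tag{4.4}$$
Here and below, $o(1)$ tends to zero with $\lambda$, uniformly in $A$ and $y$.

Lemma 2.1(a) also gives $|\nabla e|\le C/\lambda$. So if $y\in\Omega$, then $e\ge\delta/4$ on a ball of radius $c\delta\lambda$ about $y$, and $\phi_y=1$ on this ball. By Proposition 3.2(c), there is a constant $c_1>0$ such that, for small $\lambda$,
$$\theta_y\ge c_1\qquad\text{for }y\in\Omega.\tag{4.5}$$

**Step 3.** *The average.* Define
$$V=\int_X\psi(e(y))\,W_y\;\lambda^{-4}\,d\mathrm{vol}_g(y).$$
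The integrand is smooth in $([A],y)$, so $V$ is smooth and may be differentiated under the integral sign. Proposition 3.2(a) and (4.3) give $\|V\|\le C\lambda^{1/2}$. By (4.2) and (4.5),
$$V\log\lambda=\int_X\psi(e)\,\theta_y\,d\mu\ge c_0c_1.$$

Finally, $W_y(\lambda^{-4})=-4\theta_y\lambda^{-4}$, and Proposition 3.2(d) gives $W_y(e(y))=4(\theta_y-1)e(y)+o(1)$. Using (4.3) and (4.4), we obtain
$$\begin{aligned}
\operatorname{div}V&=\int_X\Big(\psi(e)\operatorname{div}W_y+\psi'(e)\,W_y(e(y))-4\theta_y\psi(e)\Big)\,d\mu(y)\\
&\ge\int_X\big(5\psi(e)-4e\psi'(e)\big)\,d\mu+4\int_X\theta_y\big(e\psi'(e)-\psi(e)\big)\,d\mu-o(1).
\end{aligned}$$
In the last line, the first integral is at least $c_0$ by (4.2), and the second is non-negative by (4.1) and (4.5). So $\operatorname{div}V\ge c_0/2$ for small $\lambda$. $\square$

### 4.2. Kuranishi charts and final arguments

Away from the end we need only the following elementary fact. Much finer results near reducible connections are given in [G-P89].

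**Lemma 4.2.** *Every $[A]\in M$ has an open neighbourhood $U$ such that $U\cap M^*$ has finite volume, and pairs of points of $U\cap M^*$ can be joined in $M^*$ by paths of uniformly bounded length.*

*Proof.* If $A$ is irreducible, take a small coordinate ball.

Otherwise $\Gamma_A=S^1$, since $A$ is not flat and $X$ is simply connected. Then $\operatorname{ad}P$ is the sum of a trivial real line bundle and a complex line bundle. As $b_1(X)=0$, only the second summand contributes to $H_A$. Thus $H_A=\mathbb C^m$, and $\Gamma_A$ modulo the centre of $G$ acts as the group of unit scalars.

Take $U=T/\Gamma_A$ as in (S4). The map $t\mapsto[A(t)]$ sends $T\setminus\{0\}$ onto $U\cap M^*$. Its differential is bounded, because it is the composition of the differential of $A(t)$ with an orthogonal projection.

If $m=0$, then $U\cap M^*$ is empty. If $m\ge1$, then $T\setminus\{0\}$ is connected and has finite intrinsic diameter, which gives the required paths. Moreover, every orbit meets the real hyperplane $\{\operatorname{Im}t_1=0\}$, which has dimension $2m-1=n$. The area formula, applied to the part of $T\setminus\{0\}$ in this hyperplane, bounds the volume. $\square$

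*Proof of Theorem 1.1.* Take $\lambda_0$ and $V$ from Proposition 4.1, and let $Q=\{\lambda\ge\lambda_0/2\}$. By Lemma 2.1(b), finitely many of the neighbourhoods of Lemma 4.2 cover $Q$. So $Q\cap M^*$ has finite volume and lies within bounded distance of a finite subset of $M^*$.

*Volume.* For $0<\varepsilon<\lambda_0/2$, put
$$u=\chi(\lambda/\varepsilon)-\chi(\lambda/\lambda_0).$$
This function is non-negative, has compact support in $\{\lambda<2\lambda_0\}$, and equals $1$ where $\varepsilon\le\lambda\le\lambda_0/2$. Since $V\lambda>0$, we have $V(\chi(\lambda/\varepsilon))\ge0$. The divergence theorem on $M^*$ therefore gives
$$c\operatorname{Vol}\{\varepsilon\le\lambda\le\lambda_0/2\}\le\int u\operatorname{div}V=-\int Vu\le\int V\big(\chi(\lambda/\lambda_0)\big).$$
The last integrand is smooth, compactly supported, and independent of $\varepsilon$. Letting $\varepsilon\to0$ shows that $M^*\setminus Q$ has finite volume. Hence so does $M^*$.

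*Diameter.* Starting from any point of $M^*\setminus Q$, follow the vector field $V/(V\lambda)$. Along this flow line, $\lambda$ increases at unit rate. By Lemma 2.1(b), the line exists until it reaches $Q$. Since $\|V\|/(V\lambda)\le C\lambda^{-1/2}$, its length is at most
$$C\int_0^{\lambda_0}\lambda^{-1/2}\,d\lambda=2C\lambda_0^{1/2}.$$
Thus all of $M^*$ lies within bounded distance of a finite set. It follows that $M^*$ has finitely many components, each of finite diameter. $\square$
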